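\documentclass[journal,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tsh}{\mathcal{T}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Computation Transfer by One Projection: A Simpler Proof for Over-the-Scene Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
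\maketitle

\begin{abstract}
Correlator energies estimate weighted sums of the reflectivities in a radar scene. The computation transfer theorem of Azimi-Abarghouyi and Brinton determines which weights a waveform can realize and at what noise cost. Its existing proof builds an ideal receiver of possibly infinite rank, verifies that it is Hermitian, truncates its spectrum, and obtains the converse by weak compactness. We prove the full theorem without these steps. One orthogonal projection of the inverse filter produces the receivers, monotone convergence gives the converse, and conditioning on the echoes gives the variance bound. Every receiver in the proof has finite rank, and the only input from harmonic analysis is the Fourier--Plancherel theorem. The argument also shows that banks of ordinary matched filters reach the optimal cost in the limit, and that the variance bound needs neither Gaussian amplitudes nor their independence across looks. Finally, we derive the same authors' estimation limits from one scalar Gaussian integral and Jensen's inequality.
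\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{A}{radar} watching a flock often needs a single number, such as the reflectivity about to enter a protected zone. Over-the-scene computation \cite{azimi2026scene} reads this number from correlator energies, whose means sum the members' reflectivities against a delay--Doppler kernel. The framework rests on the computation transfer theorem \cite[Thm.~1]{azimi2026scene}. Divide the symplectic Fourier transform of the desired kernel by the transmit ambiguity function, and call the quotient the inverse filter. The theorem says that the kernel is computable exactly when this filter has finite energy, and that this energy is the least noise cost.

The difficulty lies in turning the inverse filter, a function on the plane, into receivers with finitely many templates and real weights. The proof in \cite{azimi2026scene} takes four steps. It invokes the theorem that every square-integrable function is the spreading function of a Hilbert--Schmidt operator. It extends the transfer identity to such operators. It shows, through three symmetry identities, that the operator of the inverse filter is Hermitian. It then applies the spectral theorem to return to finite rank.

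That operator is never needed. The value of a kernel at a point is the inner product of the filter with one particular function, the spreading function of the matched filter for that point. Projecting the inverse filter onto the closed real span of these functions therefore preserves a real kernel and cannot increase the energy. The finite real combinations of these functions already come from Hermitian receivers of finite rank, so the construction is complete.

\subsection{Contributions}
\begin{enumerate}
\item \emph{Simpler proof} (Theorem~\ref{thm:transfer}, Appendix~\ref{app:transfer}). We prove all four parts of the transfer theorem for every finite-energy waveform, with no condition on the zeros of its ambiguity function. No result of \cite{azimi2026scene} is assumed.
\item \emph{Stronger conclusions} (Theorem~\ref{thm:transfer}, Corollary~\ref{cor:weights}). The same proof shows that shifts of the transmit waveform suffice as templates, with weights given by a linear system, and that the variance bound holds for all uncorrelated amplitudes.
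\item \emph{Estimation limits} (Theorem~\ref{thm:limits}, Appendix~\ref{app:limits}). Separately, we prove the bounds on all unbiased estimators in \cite[Thm.~7]{azimi2026scene} without a Fisher matrix, the Loewner order, or majorization theorems.
\end{enumerate}

\section{Related Work}\label{sec:related}
\textbf{Transfer identity.} Apart from the two strengthenings above, Theorems~\ref{thm:transfer} and \ref{thm:limits} are due to Azimi-Abarghouyi and Brinton \cite{azimi2026scene}, whose proofs are the only earlier ones we know. As they note, part (i) of Theorem~\ref{thm:transfer} is classical, both for Cohen's class \cite{cohen1989} and as Werner's convolution theorem \cite{werner1984}. We derive it in the usual way from a special case of Moyal's identity \cite{moyal1949,grochenig2001}, whose standard proof we include. Our proof of part (iv) is that of \cite{azimi2026scene}. The simplification concerns parts (ii) and (iii).

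\textbf{Operators built from shifted projections.} Matched-filter banks have long served in scattering-function estimation \cite{gaarder1968}. On a lattice they are Gabor multipliers, whose best approximation of a given Hilbert--Schmidt operator is studied in \cite{dorfler2010}; see also \cite{skrettingland2020}. The shifts of a rank-one projection span a dense subspace of the Hilbert--Schmidt class exactly when the ambiguity function is nonzero almost everywhere (a.e.) \cite{kiukas2012}, and the same holds for localization operators \cite{bayer2015}. This condition fails for every time-limited waveform. Our argument needs no density theorem, because it never identifies the subspace onto which it projects.

\textbf{Reproducing kernels.} The projection idea is borrowed from reproducing kernel Hilbert spaces, where a coefficient vector is replaced by its projection onto the span of the features \cite{aronszajn1950}, \cite[Ch.~4]{steinwart2008}. The noise cost has the Fourier form of the squared native-space norm \cite[Ch.~10]{wendland2005} for the squared ambiguity function, and Corollary~\ref{cor:weights} is minimum-norm interpolation in that space. Our contribution is to see that this projection, taken over the reals, replaces the whole operator construction of \cite{azimi2026scene}.

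\textbf{Variance bounds.} The proof of Theorem~\ref{thm:limits} uses the two-point method of Hammersley, Chapman, and Robbins \cite{hammersley1950,chapman1951}. Its direction of perturbation and its concave majorant come from \cite{azimi2026scene}, where our Jensen step also appears, in the analysis of equality.

\section{System Model and the Overlap Identity}\label{sec:model}
We keep the model and notation of \cite{azimi2026scene}. On both $L^2(\R)$ and $L^2(\R^2)$, we write $\ip{f}{f'}=\int ff'^*$ and $\norm{f}$ for the inner product and norm. For $\xi=(\tau,\nu)$, let $(\Tsh_\xi a)(t)=a(t-\tau)e^{j2\pi\nu t}$. The \emph{ambiguity function} of a signal $a$ is, with $\zeta=(x,\omega)$,
\begin{equation}\label{eq:af}
\chi_a(\zeta)=\ip{\Tsh_\zeta a}{a}=\int a(t-x)a^*(t)e^{j2\pi\omega t}\,dt .
\end{equation}
Fix a waveform $s\in L^2(\R)$ of energy $E=\norm{s}^2>0$, so that $|\chi_s|\le E$, and put $u_\xi=\Tsh_\xi s$. The \emph{symplectic Fourier transform} is
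\[
(\Fs f)(\xi)=\iint f(\zeta)e^{j2\pi(\omega\tau-\nu x)}\,d\zeta .
\]
By the Fourier--Plancherel theorem, it extends from $L^1\cap L^2$ to a unitary map of $L^2(\R^2)$ with $\Fs^2=I$.

A \emph{receiver} is a finite-rank Hermitian operator, that is, a finite sum $Q=\sum_iq_ih_ih_i^*$ with real weights $q_i$ and templates $h_i\in L^2(\R)$, where $hh^*f=\ip{f}{h}h$. Diagonalizing a Hermitian matrix makes the templates orthonormal when desired. The receiver's \emph{kernel}, \emph{spreading function}, and squared Hilbert--Schmidt norm are
\begin{align}
g_{s,Q}(\xi)&=\ip{Qu_\xi}{u_\xi}=\textstyle\sum_iq_i|\ip{u_\xi}{h_i}|^2,\label{eq:g}\\
\eta_Q(\zeta)&=\tr(Q\Tsh_\zeta^*)=\textstyle\sum_iq_i\chi_{h_i}^*(\zeta),\label{eq:eta}\\
\norm{Q}_{\HS}^2&=\tr Q^2=\textstyle\sum_{i,l}q_iq_l|\ip{h_i}{h_l}|^2.\label{eq:hs}
\end{align}
For $Q=\sum_{i,l}q_{il}h_ih_l^*$, the trace in \eqref{eq:eta} equals $\sum_{i,l}q_{il}\ip{\Tsh_\zeta h_l}{h_i}^*$, the definition used in \cite{azimi2026scene}. We call $Q$ a \emph{matched-filter bank}, or simply a bank, if it is a finite real combination of the operators $u_\xi u_\xi^*$.

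A scene is a measure $\mu=\sum_{k=1}^K\rho_k\delta_{\xi_k}$ with reflectivities $\rho_k>0$. Look $\ell\in\{1,\dots,M\}$ returns $r_\ell=\sum_ka_{\ell k}u_{\xi_k}+n_\ell$. The $n_\ell$ are circular white Gaussian noises of density $\sigma^2>0$, independent of one another and of all the amplitudes. From the \emph{readouts} $\ip{r_\ell}{h_i}$, the receiver forms $\ip{Qr_\ell}{r_\ell}=\sum_iq_i|\ip{r_\ell}{h_i}|^2$ and reports
\begin{equation}\label{eq:est}
\hat F_Q=\frac1M\sum_{\ell=1}^M\big(\ip{Qr_\ell}{r_\ell}-\sigma^2\tr Q\big).
\end{equation}
\begin{assumption}[Uncorrelated amplitudes]\label{as:unc}
In each look, $\E a_{\ell k}a_{\ell k'}^*=\rho_k\delta_{kk'}$.
\end{assumption}
\begin{assumption}[Rayleigh amplitudes]\label{as:ray}
The $a_{\ell k}$ are mutually independent, with circular Gaussian laws $\CN(0,\rho_k)$.
\end{assumption}
Assumption~\ref{as:ray} implies Assumption~\ref{as:unc}. We need the following two facts about ambiguity functions.
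\begin{lemma}[Overlap identity and shift rule]\label{lem:overlap}
For $a,b\in L^2(\R)$, the functions $\chi_a,\chi_b$ lie in $L^2(\R^2)$, and
\begin{align}
\ip{\chi_a}{\chi_b}&=|\ip{a}{b}|^2,\label{eq:overlap}\\
\chi_{u_\xi}(\zeta)&=e^{j2\pi(\omega\tau-\nu x)}\chi_s(\zeta).\label{eq:shift}
\end{align}
\end{lemma}
In particular, $\norm{\chi_s}=E$ and, by \eqref{eq:eta} and \eqref{eq:hs}, $\norm{\eta_Q}=\norm{Q}_{\HS}$.

\section{What a Matched-Filter Bank Can Compute}\label{sec:transfer}
\subsection{The Transfer Theorem}
Let $\Psi\in L^2(\R^2)$ be real. It is \emph{computable} if there are receivers $Q_n$ with $\sup_n\norm{Q_n}_{\HS}<\infty$ whose kernels converge to $\Psi$ in $L^2$ and uniformly (to a representative of $\Psi$). Its \emph{noise cost} is
\begin{equation}\label{eq:cost}
c_s(\Psi)=\iint\frac{|\Fs\Psi|^2}{|\chi_s|^2}\,d\zeta ,
\end{equation}
with $0/0=0$ and $a/0=\infty$ for $a>0$. The cost is thus infinite unless $\Fs\Psi$ vanishes a.e.\ on the zero set of $\chi_s$.
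\begin{theorem}[Computation transfer]\label{thm:transfer}
For every receiver $Q$ and every real $\Psi\in L^2(\R^2)$, the following hold.
\begin{enumerate}
\item[(i)] $g_{s,Q}=\Fs[\eta_Q\chi_s]$ and $\Fs g_{s,Q}=\eta_Q\chi_s$.
\item[(ii)] $\Psi$ is computable if and only if $c_s(\Psi)<\infty$. In that case the $Q_n$ may be taken to be banks with $\norm{Q_n}_{\HS}^2\le c_s(\Psi)$. Any receivers with $g_{s,Q_n}\to\Psi$ in $L^2$ satisfy $\liminf_n\norm{Q_n}_{\HS}^2\ge c_s(\Psi)$, and $g_{s,Q}=\Psi$ implies $\norm{Q}_{\HS}^2\ge c_s(\Psi)$.
\item[(iii)] Under Assumption~\ref{as:unc}, $\E\hat F_Q=\int g_{s,Q}\,d\mu$ and $\Var\hat F_Q\ge\sigma^4\norm{Q}_{\HS}^2/M$. If $g_{s,Q}=\Psi$, the variance is therefore at least $\sigma^4c_s(\Psi)/M$.
\item[(iv)] $c_s(\Psi)\ge\norm{\Fs\Psi}_{L^1}^2/E^2$. A finite cost meets this bound if and only if $|\Fs\Psi|=\kappa|\chi_s|^2$ a.e.\ for a constant $\kappa\ge0$.
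\end{enumerate}
\end{theorem}
This contains \cite[Thm.~1]{azimi2026scene}, which allows arbitrary templates in (ii) and requires Assumption~\ref{as:ray} in (iii). By (ii), once the waveform is fixed, templates other than its own shifts neither enlarge the computable class nor lower the limiting cost. By (iii), the noise floor also applies to steady scatterers with independent uniform phases and to amplitudes that stay frozen between looks.

\subsection{Explicit Weights}
Projecting onto finitely many matched filters at a time turns the proof into a design rule.
\begin{corollary}[Weights by interpolation]\label{cor:weights}
Let $c_s(\Psi)<\infty$, take the continuous representative of $\Psi$, and let $p_1,p_2,\dots$ be dense in $\R^2$. For every $n$, the system
\begin{equation}\label{eq:normal}
\sum_{l=1}^n|\chi_s(p_i-p_l)|^2\,q_l=\Psi(p_i),\qquad i=1,\dots,n,
\end{equation}
has a real solution. For any such solutions, the banks $Q_n=\sum_{l\le n}q_lu_{p_l}u_{p_l}^*$ satisfy $g_{s,Q_n}\to\Psi$ uniformly and in $L^2$, and $\norm{Q_n}_{\HS}^2$ increases to $c_s(\Psi)$.
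\end{corollary}
The rule uses only samples of $\Psi$ and of $|\chi_s|^2$, so the inverse filter need not be formed.

\section{Estimation Limits}\label{sec:limits}
Theorem~\ref{thm:transfer}(iii) concerns quadratic receivers. To bound arbitrary estimators, fix a nonempty set $\sS$ of members, and put $m_k=E\rho_k$ and $m_\sS=\sum_{k\in\sS}m_k$. Let $\vartheta_i$ be the nonzero eigenvalues of $\Gamma=\sum_{k\in\sS}\rho_ku_{\xi_k}u_{\xi_k}^*$, and let $n_{\mathrm{eff}}=m_\sS^2/\sum_i\vartheta_i^2$. Define
\[
\psi(\vartheta)=\frac{\vartheta^2}{(\vartheta+\sigma^2)^2},\quad
\hat\psi(\vartheta)=\begin{cases}\vartheta/(4\sigma^2),&\vartheta\le\sigma^2,\\ \psi(\vartheta),&\vartheta>\sigma^2.\end{cases}
\]
\begin{theorem}[Estimation limits]\label{thm:limits}
Let Assumption~\ref{as:ray} hold. Suppose that $\hat m$ depends on finitely many readouts of the $M$ looks and is unbiased for $m_\sS$ throughout a neighborhood of $(\rho_k)$. Then
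\begin{align}
M\Var\hat m&\ge\frac{m_\sS^2}{\sum_i\psi(\vartheta_i)}\ge\max\Big\{\frac{m_\sS^2}{\rank\Gamma},\,n_{\mathrm{eff}}\sigma^4\Big\},\label{eq:limit}\\
M\Var\hat m&\ge\frac{m_\sS^2}{\sum_{k\in\sS}\hat\psi(m_k)}\ge\max\Big\{4m_\sS\sigma^2,\frac{m_\sS^2}{|\sS|}\Big\}.\label{eq:universal}
\end{align}
In \eqref{eq:universal}, each look may use its own waveform of energy $E$.
\end{theorem}
In \cite{azimi2026scene}, the members outside $\sS$ enter a Fisher matrix and are removed afterward by matrix inequalities. We reveal their echoes to the estimator at the outset. What remains is a list of independent scalar Gaussians, one for each eigenvalue and look.

\section{Discussion}\label{sec:discussion}
\textbf{What is saved.} Table~\ref{tab:tools} compares the two proofs of the transfer theorem. The Hilbert--Schmidt class, its identification with $L^2(\R^2)$, the spectral theorem for compact operators, and weak compactness all disappear. The projection theorem is the one abstract Hilbert-space result that we use.

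\begin{table}[t]\centering
\caption{Steps in the two proofs of Theorem~\ref{thm:transfer}(ii) and (iii)}\label{tab:tools}
\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{@{}lll@{}}\toprule
claim & proof in \cite{azimi2026scene} & this proof\\\midrule
sufficiency & spreading map is onto $L^2(\R^2)$; & one projection\\
 & extension of (i) to infinite rank; & \\
 & three symmetry identities; & \\
 & spectral truncation & \\\addlinespace
necessity & weakly convergent subsequence; & monotone\\
 & passage to the weak limit & convergence\\\addlinespace
variance & Gaussian quadratic-form variance; & conditioning on\\
 & matrix square roots & the amplitudes\\
\bottomrule\end{tabular}
\end{table}

\textbf{Scope and open problems.} The results of \cite{azimi2026scene} on alignment, chirps, and first arrivals are not treated here. Corollary~\ref{cor:weights} gives no rate of convergence, and \eqref{eq:normal} becomes ill-conditioned when the points cluster. How many matched filters a given accuracy requires, and where to place them, are questions that the proof leaves open.

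\section{Conclusion}
A kernel's values are inner products with the spreading functions of matched filters, so projecting the inverse filter onto their closed real span loses nothing. This observation proves the constructive half of the computation transfer theorem without any receiver of infinite rank. The other parts follow from Plancherel's theorem, monotone convergence, conditioning, and the Cauchy--Schwarz inequality.

\appendices
\section{Proofs for Sections~\ref{sec:model} and \ref{sec:transfer}}\label{app:transfer}
\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
The function $(x,t)\mapsto a(t-x)a^*(t)$ lies in $L^2(\R^2)$, and by \eqref{eq:af} $\chi_a$ is its Fourier transform in $t$. Plancherel's theorem in $t$ gives $\chi_a,\chi_b\in L^2(\R^2)$ and
\[
\ip{\chi_a}{\chi_b}=\iint a(t-x)b^*(t-x)\,a^*(t)b(t)\,dx\,dt ,
\]
which is $|\ip{a}{b}|^2$. For \eqref{eq:shift}, put $a=u_\xi$ in \eqref{eq:af} and replace $t$ by $t+\tau$.
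\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $v_\xi=\chi_{u_\xi}^*$, the spreading function of $u_\xi u_\xi^*$. For $f\in L^2(\R^2)$ we have $f\chi_s\in L^1\cap L^2$, and \eqref{eq:shift} gives
\begin{equation}\label{eq:A}
(Af)(\xi):=\ip{f}{v_\xi}=\Fs[f\chi_s](\xi).
\end{equation}
Thus $Af$ is continuous. Since $\norm{v_\xi}=E$ and $|\chi_s|\le E$,
\begin{equation}\label{eq:Abound}
\textstyle\sup_\xi|Af(\xi)|\le E\norm{f},\qquad \norm{Af}\le E\norm{f}.
\end{equation}

(i) By \eqref{eq:eta} and \eqref{eq:overlap}, $A\eta_Q(\xi)=\sum_iq_i|\ip{u_\xi}{h_i}|^2=g_{s,Q}(\xi)$. Now use \eqref{eq:A} and $\Fs^2=I$.

(ii) \emph{Necessity.} Let $g_{s,Q_n}\to\Psi$ in $L^2$. By (i), $\eta_{Q_n}\chi_s\to\Fs\Psi$ in $L^2$, so for every $\varepsilon>0$,
\[
\iint\frac{|\Fs\Psi|^2}{|\chi_s|^2+\varepsilon}=\lim_n\iint\frac{|\eta_{Q_n}\chi_s|^2}{|\chi_s|^2+\varepsilon}\le\liminf_n\norm{Q_n}_{\HS}^2 .
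\]
As $\varepsilon\downarrow0$, the left side increases to $c_s(\Psi)$, finite or not, by monotone convergence. This proves the lower bound, so a computable $\Psi$ has finite cost. A constant sequence covers the case $g_{s,Q}=\Psi$.

\emph{Sufficiency.} Let $c_s(\Psi)<\infty$, and let $\eta=\Fs\Psi/\chi_s$, set to zero where $\chi_s=0$. Then $\norm{\eta}^2=c_s(\Psi)$ and $A\eta=\Psi$ a.e. We take $A\eta$, which is continuous and hence real everywhere, as the representative of $\Psi$.

Regard $L^2(\R^2)$ as a real Hilbert space under $\re\ip{\cdot}{\cdot}$. The real span $\mathcal V$ of the $v_\xi$ is the set of spreading functions of banks. Let $\eta^\circ$ be the orthogonal projection of $\eta$ onto the closure of $\mathcal V$. Since $\eta-\eta^\circ$ is orthogonal to every $v_\xi$,
\[
\re A\eta^\circ=\re A\eta=\Psi,\qquad \norm{\eta^\circ}^2\le\norm{\eta}^2=c_s(\Psi).
\]
Choose banks $Q_n$ with $\eta_{Q_n}\to\eta^\circ$. Scale down any whose norm exceeds $\norm{\eta^\circ}$ to that norm, which preserves the convergence. Then $\norm{Q_n}_{\HS}^2\le c_s(\Psi)$. Because $g_{s,Q_n}=A\eta_{Q_n}$ is real,
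\begin{equation}\label{eq:error}
g_{s,Q_n}-\Psi=\re A(\eta_{Q_n}-\eta^\circ),
\end{equation}
and this tends to zero uniformly and in $L^2$ by \eqref{eq:Abound}.

(iii) Take the $h_i$ orthonormal, so that $\tr Q=\sum_iq_i$ and $\norm{Q}_{\HS}^2=\sum_iq_i^2$. Split each readout into echo and noise, $\ip{r_\ell}{h_i}=y_{\ell i}+n_{\ell i}$, where the $n_{\ell i}$ are independent $\CN(0,\sigma^2)$. Given all the amplitudes, the energies $|y_{\ell i}+n_{\ell i}|^2$ are independent, with means $|y_{\ell i}|^2+\sigma^2$ and variances $\sigma^4+2\sigma^2|y_{\ell i}|^2$. Assumption~\ref{as:unc} gives $\E|y_{\ell i}|^2=\sum_k\rho_k|\ip{u_{\xi_k}}{h_i}|^2$, so $\E\hat F_Q=\int g_{s,Q}\,d\mu$. A variance is at least the mean conditional variance, whence
\[
\Var\hat F_Q\ge\frac1{M^2}\sum_{\ell,i}q_i^2\sigma^4=\frac{\sigma^4\norm{Q}_{\HS}^2}{M}.
\]
The last claim follows from (ii).

(iv) We may assume $c_s(\Psi)<\infty$. With $\eta$ as above, the Cauchy--Schwarz inequality gives $\norm{\Fs\Psi}_{L^1}=\iint|\eta||\chi_s|\le c_s(\Psi)^{1/2}E$. Equality holds exactly when $|\eta|=\kappa|\chi_s|$ a.e.\ for some $\kappa\ge0$, that is, when $|\Fs\Psi|=\kappa|\chi_s|^2$ a.e.
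\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
By \eqref{eq:overlap} and a shift of the time variable, $\ip{v_{p_l}}{v_{p_i}}=|\ip{u_{p_i}}{u_{p_l}}|^2=|\chi_s(p_i-p_l)|^2$. Also $\re\ip{\eta}{v_{p_i}}=\Psi(p_i)$. Hence \eqref{eq:normal} says exactly that $\eta_{Q_n}$ is the projection of $\eta$ onto the real span of $v_{p_1},\dots,v_{p_n}$, and so it is solvable. These spans increase, and their union is dense in $\mathcal V$, because $\xi\mapsto v_\xi$ is continuous in $L^2$ by \eqref{eq:shift} and dominated convergence. Thus $\eta_{Q_n}\to\eta^\circ$, with nondecreasing norms bounded by $\norm{\eta}$. Equation \eqref{eq:error} gives the convergence of the kernels, and Theorem~\ref{thm:transfer}(ii) then forces $\norm{Q_n}_{\HS}^2\to c_s(\Psi)$.
\end{proof}

\section{Proof for Section~\ref{sec:limits}}\label{app:limits}
\begin{proof}[Proof of Theorem~\ref{thm:limits}]
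Assume $\Var\hat m<\infty$. We compare the given scene with the one in which every $\rho_k$, $k\in\sS$, is multiplied by $1+\delta$, for small $\delta\in(0,1)$.

\emph{Scalar reduction.} In one look, with its index suppressed, let $e_i$ be orthonormal eigenvectors of $\Gamma$ for the $\vartheta_i$. Their span contains $u_{\xi_k}$ for every $k\in\sS$. The jointly circular Gaussian variables $y_i=\ip{\sum_{k\in\sS}a_ku_{\xi_k}+n}{e_i}$ are uncorrelated, hence independent, with variances $(1+\delta)\vartheta_i+\sigma^2$. The return is $\sum_iy_ie_i+w$, where $w$ consists of the other members' echoes and the noise orthogonal to the $e_i$. This remainder is independent of the $y_i$, and its law does not involve $\delta$.

Thus $\hat m$ is a function of the $y_i$ of all looks and of finitely many readouts of the remainders. The likelihood ratio $L$ of these variables, for $\delta$ against $0$, is a product of independent scalar density ratios, one for each $y_i$ in each look. If $\phi_a$ is the density of $\CN(0,a)$ and $0<b<2a$, then
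\[
\int_\C\frac{\phi_b^2}{\phi_a}=\frac{a/b^2}{2/b-1/a}=\frac1{1-(b/a-1)^2}.
\]
Here $a=\vartheta_i+\sigma^2$ and $b=a+\delta\vartheta_i$, so $(b/a-1)^2=\delta^2\psi(\vartheta_i)$. Write $\vartheta_{\ell i}$ for the eigenvalues in look $\ell$, and $J=\sum_{\ell,i}\psi(\vartheta_{\ell i})$. In the given scene, $\E L=1$ and
\[
\Var L=\prod_{\ell,i}\frac1{1-\delta^2\psi(\vartheta_{\ell i})}-1=\delta^2J+O(\delta^4).
\]
Unbiasedness in both scenes gives $\Cov(\hat m,L)=\delta m_\sS$, so $\delta^2m_\sS^2\le\Var\hat m\,\Var L$. Letting $\delta\downarrow0$ yields
\begin{equation}\label{eq:J}
\Var\hat m\ge m_\sS^2/J .
\end{equation}

\emph{One waveform.} Now $J=M\sum_i\psi(\vartheta_i)$, and \eqref{eq:limit} follows from \eqref{eq:J} and $\psi(\vartheta)\le\min\{1,\vartheta^2/\sigma^4\}$.

\emph{Arbitrary waveforms.} Since $(\vartheta+\sigma^2)^2\ge4\vartheta\sigma^2$,
\begin{equation}\label{eq:major}
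\psi(\vartheta)\le\hat\psi(\vartheta)\le\min\{1,\vartheta/(4\sigma^2)\}.
\end{equation}
The continuous function $\hat\psi$ is concave, because $\psi'(\vartheta)=2\sigma^2\vartheta/(\vartheta+\sigma^2)^3$ equals $1/(4\sigma^2)$ at $\sigma^2$ and decreases from there on. In any one look, the Gram matrix of the vectors $\sqrt{\rho_k}\,u_{\xi_k}$, $k\in\sS$, has diagonal $(m_k)$, and its eigenvalues are the $\vartheta_i$ padded with zeros. Diagonalizing it gives $m_k=\sum_i|U_{ki}|^2\vartheta_i$ with $U$ unitary. The rows and columns of $(|U_{ki}|^2)$ sum to one, so Jensen's inequality gives
\[
\sum_{k\in\sS}\hat\psi(m_k)\ge\sum_{k,i}|U_{ki}|^2\hat\psi(\vartheta_i)\ge\sum_i\psi(\vartheta_i).
\]
The left side is the same for all waveforms of energy $E$. Hence $J\le M\sum_{k\in\sS}\hat\psi(m_k)$, and \eqref{eq:J} and \eqref{eq:major} give \eqref{eq:universal}.
\end{proof}

\end{document}
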